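\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Nl}{N_{\mathrm{loop}}}
\newcommand{\Ns}{N_{\mathrm{sol}}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\adj}{adj}

\title{Loop number of solutions of a fully discrete short pulse equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this article, the inverse problem for the Darboux transformation of a fully discrete short pulse (SP) equation is studied, for any number of field components. On a box of $M\times K$ cells, a solution with nonzero field is shown to be an exact superposition of nonsingular loop solitons, with distinct real spectral parameters, if and only if it never retraces an edge. At most $M+K+1$ loops are needed. This bound is attained, and an open set of solutions needs at least $M+K$ loops. For the scalar equation, the values taken by the least number of loops on open sets are exactly the integers from $\lceil (M+K+1)/2\rceil$ to $M+K$. If breathers are also admitted, almost every solution has order exactly $\lceil (M+K+1)/2\rceil$, and its representation is found from a linear system.
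\end{abstract}

\section{Introduction}

Optical pulses that last only a few cycles lie outside the range of envelope models. Sch\"afer and Wayne \cite{SW} described them by the short pulse (SP) equation, which is the case $d=1$ of
\begin{equation}
q_{xt}=q+\tfrac12\left(|q|^2q_x\right)_x,\qquad q\in\mathbb{R}^d. \label{sp}
\end{equation}
The cases $d=2$ and $d=4$ are the complex and coupled complex SP equations. The SP equation has a Lax pair \cite{SS1}, loop and breather solutions \cite{SS2,Mat1}, and integrable multi-component extensions \cite{Mat2}. A hodograph transformation turns (\ref{sp}) into
\begin{equation}
q_{y\tau}=x_yq,\qquad x_\tau=-\tfrac12|q|^2,\qquad x_y^2+|q_y|^2=1, \label{cd}
\end{equation}
which describes a moving curve $(x,q)$ that may form loops.

Full discretizations of the SP equation and of a coupled version were obtained by Feng and coworkers \cite{FMO,FIKMO,FCCMO}. Sarfraz, Saleem and Hanif \cite{SSH} gave a fully discrete Lax pair and its Darboux transformation, from which they computed loop, loop-antiloop and breather solutions. Recently, Hori et al.\ \cite{HTMOF} constructed a fully discrete multi-component SP equation with Pfaffian $N$-soliton solutions. These works go from spectral parameters to special solutions.

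In the opposite direction, Weyl theory is available for the linear system in one lattice variable. Finitely many Taylor coefficients of the Weyl function determine the potential on a finite interval \cite{Sak}, and rational Weyl functions correspond to explicit potentials, whose spectral parameters are in general complex \cite{FKKS}. For the related discrete pseudospherical surfaces, a loop group factorization produces solutions from data on the two axes \cite{Kob}. These results do not say which solutions consist of loops alone, or how many loops are required.

In this paper, we treat both questions for the equation of \cite{SSH} and its vector form. The \emph{loop number} of a solution on a box is the least number of loops and antiloops whose nonlinear superposition reproduces it exactly. We decide when it is finite and find its largest finite value for every $d$. For $d=1$ we determine all the values it takes on open sets. That list coincides with the list of typical real Waring ranks of binary forms of degree $M+K$, conjectured by Comon and Ottaviani \cite{CO} and established by Blekherman \cite{Ble}. Their result is the linear model for our last theorem, but it is not used in the proof.

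In section 2, the discrete equation is written as a rule for quadrilaterals. Section 3 sets up the Darboux transformation. Section 4 contains the main results, Theorems \ref{upper}--\ref{typical}. Section 5 gives a summary and the limits of the results.

\section{Discretization}

\subsection{Fully discrete SP equation}

Let $\sigma,\gamma_1,\dots,\gamma_d$ be pairwise anticommuting Hermitian matrices with square $I$. For $d=1$ take the Pauli matrices $\sigma=\sigma_3$, $\gamma_1=\sigma_1$. A vector $X=(x,q)\in\mathbb{R}^{1+d}$ is identified with $x\sigma+\sum q^{(i)}\gamma_i$. Then $X$ is traceless and $X^2=|X|^2$, so \emph{every nonzero vector is invertible}. Put $P_\pm=(I\pm\sigma)/2$, and let $\Delta_n,\Delta_m$ be the forward differences. Consider the Lax pair
\begin{align}
\Psi_{n+1,m}&=\left(I+\lambda\Delta_nX_{n,m}\right)\Psi_{n,m},\nonumber\\
\Psi_{n,m+1}&=\Big(I+\frac{b}{4\lambda}\sigma+\frac b4\left(X_{n,m+1}\sigma-\sigma X_{n,m}\right)\Big)\Psi_{n,m}. \label{lax0}
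\end{align}
For $d=1$ this is the pair of \cite{SSH} with $r=q$. The reduction is written there as $r=-q$, but the loop solutions computed there satisfy $r=q$. We define the discrete equation as the compatibility condition of (\ref{lax0}).

Set $\ell=4/b>0$, $z=1/\lambda$, $\Psi_{n,m}=\lambda^n\ell^{-m}\sigma^m\Phi_{n,m}$ and
\[
Y_{n,m}=\sigma^mX_{n,m}\sigma^m+m\ell\sigma=\big(x_{n,m}+m\ell,\ (-1)^mq_{n,m}\big).
\]
Then (\ref{lax0}) becomes
\begin{equation}
\Phi_{n+1,m}=(z+\Delta_nY_{n,m})\Phi_{n,m},\qquad \Phi_{n,m+1}=(z+\Delta_mY_{n,m})\Phi_{n,m}. \label{lax}
\end{equation}
Denote the vertices of an elementary square by $Y,Y_1,Y_2,Y_{12}$, and let $\alpha=|Y_1-Y|$, $\beta=|Y_2-Y|$. The compatibility condition
\begin{equation}
(z+Y_{12}-Y_1)(z+Y_1-Y)=(z+Y_{12}-Y_2)(z+Y_2-Y) \label{zc}
\end{equation}
is equivalent to $(Y_{12}-Y)(Y_2-Y_1)=\beta^2-\alpha^2$. For $\alpha\ne\beta$ it reads
\begin{equation}
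Y_{12}=Y+(\beta^2-\alpha^2)\frac{Y_2-Y_1}{|Y_2-Y_1|^2}, \label{cell}
\end{equation}
and the denominator is at least $(\alpha-\beta)^2$. Such a quadrilateral will be called a \emph{cell}. From (\ref{cell}) one finds $|Y_{12}-Y_2|=\alpha$ and $|Y_{12}-Y_1|=\beta$. The notion of a cell is therefore invariant under the symmetries of the square, and any three vertices determine the fourth. The rule (\ref{cell}) is known as the recutting of polygons \cite{Adl} and as the discrete bicycle transformation \cite{PSW,TT}.

Since opposite sides of a cell are equal, the edge lengths are integrals. We fix them at their values for the \emph{vacuum} $Y^0_{n,m}=(x_0+na+m\ell)\sigma$, where $a>0$, $a\ne\ell$ and $x_0$ is arbitrary. Thus a \emph{solution} is a map $Y$ with
\[
|\Delta_nY|=a,\qquad |\Delta_mY|=\ell,
\]
all of whose elementary squares are cells. Expansion of these conditions and of (\ref{cell}) for $a,b\to0$, with $y=na$ and $\tau=mb$, gives (\ref{cd}).

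\subsection{Solutions on a box}

A \emph{box} $R$ of size $M\times K$ is a translate of $\{0,\dots,M\}\times\{0,\dots,K\}$, where $M,K\ge0$. A solution on $R$ is determined by its values on one row and one column, and these are subject only to the length conditions. Hence the solutions on $R$ form a connected real-analytic manifold
\[
\cS(R)\cong\mathbb{R}^{1+d}\times(S^d)^{M+K}.
\]
The words ``open'' and ``almost every'' refer to this manifold.

A solution has a \emph{fold} if $Y_{n+1,m}=Y_{n-1,m}$ or $Y_{n,m+1}=Y_{n,m-1}$ for some $(n,m)$. Two cells with three vertices in common also share the fourth, so a fold propagates along a whole column or row. Folds can thus be detected on one row and one column, and almost every solution has none.

\section{Discrete Darboux transformation}

\subsection{Loop solutions}

The one-fold Darboux transformation is a step in a third lattice direction, as usual for quad-equations \cite{BS}. Its consistency is known \cite{PSW,TT}, and we include a short proof.

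\begin{lemma}\label{dt}
Let $Y$ be a solution on $\mathbb{Z}^2$, let $P\in\mathbb{Z}^2$, and let $W$ be a vector of length $\mu\notin\{0,a,\ell\}$. There is a unique solution $\hat Y$ with $\hat Y_P=Y_P+W$ such that corresponding edges of $Y$ and $\hat Y$ are opposite sides of a cell. It has the same folds as $Y$.
\end{lemma}

\begin{proof}
Formula (\ref{cell}) transports the vector $\hat Y-Y$ along each edge, invertibly and without changing its length. Start with $W$ at one corner of an elementary square. Let $W'$ and $W''$ be the results of the two routes to the opposite corner, and let $C(z)$ be the product (\ref{zc}) for this square. By (\ref{zc}) for the side cells, both $(z+W')C(z)$ and $(z+W'')C(z)$ have the right factor $z+W$. Therefore
\[
(W'-W'')\,C(\mu)\,(\mu-W)=0.
\]
Here $C(\mu)$ is invertible and $\mu-W\ne0$, so the vector $W'-W''$ is singular and must vanish. Cancelling the right factor $z+W$ gives (\ref{zc}) for $\hat Y$.

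At a fold of $Y$, the two adjacent side cells have three vertices in common, so $\hat Y$ has the same fold. The converse holds because the relation between $Y$ and $\hat Y$ is symmetric.
\end{proof}

We call $\mu$ the \emph{amplitude} of the step. Applied to the vacuum, (\ref{cell}) gives
\[
x=x_0+na+\mu\frac{1-s^2}{1+s^2},\qquad q=\frac{2\mu s}{1+s^2}\,e,\qquad s=s_0\Big(\frac{\mu+a}{\mu-a}\Big)^n\Big(\frac{\ell+\mu}{\ell-\mu}\Big)^m,
\]
where $e\in\mathbb{R}^d$ is a unit vector. For $d=1$ this is the loop or antiloop of \cite{SSH} with $|\lambda_1|=1/\mu$. The values $s_0=0,\infty$, which translate the vacuum, are allowed.

An \emph{$N$-loop solution} is the result of $N$ successive steps from the vacuum with distinct amplitudes $\mu_1,\dots,\mu_N$. It is nonsingular on $\mathbb{Z}^2$ and has no folds. Lattice shifts of $N$-loop solutions are again $N$-loop solutions.

\subsection{General multi-soliton solutions}

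For a matrix polynomial of formal degree $N$, put $T^\sharp(z)=(-1)^NT(-\bar z)^*$. A solution $Y$ on $\mathbb{Z}^2$ is an \emph{$N$-soliton solution} if there are Darboux matrices $T_{n,m}=z^N+T^{(1)}_{n,m}z^{N-1}+\cdots$ such that
\begin{gather}
T_{n+1,m}(z+a\sigma)=(z+\Delta_nY_{n,m})T_{n,m},\qquad T_{n,m+1}(z+\ell\sigma)=(z+\Delta_mY_{n,m})T_{n,m}, \label{T1}\\
T^{(1)}_{n,m}-Y_{n,m}\ \text{commutes with }\sigma, \label{T2}\\
T^\sharp_{n,m}T_{n,m}=\chi(z)I,\qquad \chi(\pm a)\neq0,\quad\chi(\pm\ell)\ne0, \label{T3}
\end{gather}
with a scalar polynomial $\chi$. By (\ref{T1}), $\chi$ is independent of $(n,m)$, and (\ref{T2}) holds everywhere if it holds at one point. For $d=1$ we also require $T$ to be real with $T^\sharp=\adj T$, so that $\det T=\chi$.

An $N$-loop solution is an $N$-soliton solution. Indeed, if $W_j$ is the displacement in the $j$th step, we can take
\[
T=(z+W_N)\cdots(z+W_1),\qquad \chi=\prod_j(z^2-\mu_j^2).
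\]
The definition also covers complex and multiple zeros of $\chi$. For $d=1$ and simple zeros, the kernels of $T$ at the zeros of $\chi$ are spanned by vacuum eigenfunctions, which is the condition solved by determinants in \cite{SSH}. A breather corresponds to four nonreal zeros and contributes $2$ to $N$.

Setting $z=a$ in (\ref{T1}) gives
\begin{equation}
(a+\Delta_nY_{n,m})\,T_{n,m}(a)P_-=0. \label{ker}
\end{equation}
This determines the edge, since two vectors satisfying it differ by a singular vector. Similar relations hold for the other three edges at $(n,m)$. Hence $Y_{0,0}$ and $T_{0,0}$ determine the whole solution.

For a solution on the box with corners $(0,0)$ and $(M,K)$, let $L(z)$ be the product of the Lax matrices (\ref{lax}) along a monotone path between these corners. Put
\[
\Lambda=(z+a\sigma)^M(z+\ell\sigma)^K=\omega^\sharp P_++\omega P_-,\quad \omega=(z-a)^M(z-\ell)^K,\quad \omega^\sharp=(z+a)^M(z+\ell)^K.
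\]
For an $N$-soliton solution, (\ref{T1}) yields
\begin{equation}
T_{M,K}\Lambda=LT_{0,0}. \label{transfer}
\end{equation}

\subsection{The scalar case}

Let $d=1$. The possible Darboux matrices at the origin are
\begin{equation}
T_{0,0}=\begin{pmatrix}g^\sharp&f\\-f^\sharp&g\end{pmatrix},\qquad f=q_{0,0}z^{N-1}+\cdots,\quad g=z^N+\cdots,\quad \chi=ff^\sharp+gg^\sharp. \label{fg}
\end{equation}
Here $f$ and $g$ are real and $h^\sharp(z)=(-1)^Nh(-z)$, so $\chi$ is even. The pair $(f,g)$ is called \emph{admissible} if $\chi(a)\chi(\ell)\ne0$. The ratio $f/g$ plays the role of the rational Weyl function of \cite{FKKS}.

\begin{lemma}\label{scalar}
\begin{enumerate}
\item[(a)] An admissible pair and a value $x_{0,0}$ define a unique $N$-soliton solution, which depends analytically on these $2N+1$ parameters.
\item[(b)] If the zeros of $\chi$ are real and simple, it is an $N$-loop solution.
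\item[(c)] It coincides on the box with a given $Y\in\cS(R)$, having the same $x_{0,0}$ and $q_{0,0}$, if and only if
\begin{equation}
L(z)\,(f,g)^T\equiv0\pmod{\omega}. \label{pade}
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $T$ be of the form (\ref{fg}), let $c\in\{\pm a,\pm\ell\}$, and let $e_1,e_2$ be the standard basis. The vectors $T(c)e_2$ and $T(-c)e_1$ are nonzero and orthogonal, by (\ref{T3}). Hence there is a unique vector $U$ with $|U|=|c|$ which has them as eigenvectors for $-c$ and $c$ respectively. This says exactly that $(z+U)T(z+c\sigma)^{-1}$ is a polynomial. It is again of the form (\ref{fg}) with the same $\chi$, and the steps $c$ and $-c$ are mutually inverse.

We need the following observation. Suppose that $T_i\Lambda=L_iT$ for $i=1,2$, where the $T_i$ are polynomials and the $L_i$ are products of $M$ Lax matrices with edge length $a$ and $K$ with edge length $\ell$. Then $\det T_2=\chi$ and
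\[
(L_1-L_2)L_2^{-1}=(T_1-T_2)T_2^{-1}.
\]
The left side vanishes at infinity and can have poles only at $\pm a,\pm\ell$. The right side has no poles there. Therefore $L_1=L_2$ and $T_1=T_2$.

For $M=K=1$ this shows that the steps $a$ and $\ell$ commute and that the edges close up to cells. So they define a solution satisfying (\ref{T1})--(\ref{T3}).

(b) Let $\mu>0$ be a zero of $\chi$. The matrices $T_{0,0}(\pm\mu)$ have rank one, and their ranges are orthogonal by (\ref{T3}). Let $W$ be the vector equal to $\pm\mu$ on these ranges. Then $(z-W)T_{0,0}$ is divisible by $z^2-\mu^2$, so $T_{0,0}=(z+W)\hat T$ with $\hat T$ of the form (\ref{fg}) and of degree $N-1$. By induction, $T_{0,0}=(z+W_N)\cdots(z+W_1)$. The $N$-loop solution with these displacements at the origin and a suitable $x_0$ has the same $Y_{0,0}$ and $T_{0,0}$, so it is our solution.

(c) Necessity is the second column of (\ref{transfer}). Conversely, assume (\ref{pade}). The matrix $LT_{0,0}$ has the symmetry displayed in (\ref{fg}), with degree $N+M+K$, so its first column is divisible by $\omega^\sharp$. Thus $LT_{0,0}\Lambda^{-1}$ is a polynomial. By the observation in (a), $L$ equals the corresponding product for the $N$-soliton solution.

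Take the path along the bottom row and then up the right column. If $M\ge1$, then $L(a)$ has rank one by (\ref{transfer}). Its kernel is the kernel of the first factor at $z=a$, so the first edges of the two solutions agree. Cancel this factor and repeat, using $z=\ell$ on the column. The two solutions agree along the path, and hence on $R$.
\end{proof}

\section{Representation by loop solutions}

For $Y\in\cS(R)$, the \emph{loop number} $\Nl(Y)$ is the least $N$ such that $Y$ is the restriction of an $N$-loop solution. The number $\Ns(Y)\le\Nl(Y)$ is defined in the same way with $N$-soliton solutions. Either may be infinite.

\subsection{Construction of the loops}

A Darboux step of amplitude exactly $a$ degenerates into a lattice shift, except for one edge, which remains free. We use nearby amplitudes to match the columns of a box one at a time.

Consider a family $Z(p)$ of $N$-loop solutions whose values and amplitudes depend smoothly on $p$. We call it \emph{regular for $Y$ on $R$} if $Z(p_0)|_R=Y|_R$ and the map $p\mapsto Z(p)|_R\in\cS(R)$ is a local diffeomorphism at $p_0$.

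\begin{lemma}\label{step}
Let $R'$ be obtained by adding a column on the left of a box $R$, and let $Y\in\cS(R')$. Let $Z(p)$ be a family of $N$-loop solutions that is regular for $Y$ on $R$. Suppose that, for some point $(n_0,m_0)$ in the left column of $R$,
\begin{equation}
Z_{n_0+1,m_0}(p_0)\ne Y_{n_0-1,m_0}. \label{cond}
\end{equation}
Then, for every $\mu\ne a$ close enough to $a$, there is a family of $(N+1)$-loop solutions with last amplitude $\mu$ that is regular for $Y$ on $R'$. As $\mu\to a$, its member $Z'$ that matches $Y$ tends to $Z(p_0)$ at every lattice point with $n\ge n_0$.

The same holds for the other three sides of $R$, with $\ell$ in place of $a$ when a row is added.
\end{lemma}

\begin{proof}
Write $Z=Z(p)$. For $u\in S^d$ and $\mu$ near $a$, put $\hat Z_{n_0,m_0}=Z_{n_0,m_0}+\mu u$. Continue along the row $m_0$ by
\begin{equation}
\hat Z_{n+1,m_0}=Z_{n,m_0}+(\mu^2-a^2)\frac{\hat Z_{n,m_0}-Z_{n+1,m_0}}{|\hat Z_{n,m_0}-Z_{n+1,m_0}|^2},\qquad n\ge n_0, \label{row}
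\end{equation}
and then along each column, in both directions, by cells with sides $\mu$ and $\ell$. For $\mu\ne a$ this is the transformation of Lemma \ref{dt}.

Define $u_0$ by $au_0=Y_{n_0-1,m_0}-Y_{n_0,m_0}$, and consider the point $(p,u,\mu)=(p_0,u_0,a)$. The first denominator in (\ref{row}) is nonzero by (\ref{cond}). So $\hat Z_{n_0+1,m_0}$ is smooth near this point and equals $Z_{n_0,m_0}$ when $\mu=a$. Inductively, at $\mu=a$ the later denominators are $|Z_{n-1,m_0}-Z_{n+1,m_0}|^2$, which are nonzero because $Z$ has no folds. Hence each $\hat Z_{n+1,m_0}$ is smooth near the point and equals $Z_{n,m_0}$ when $\mu=a$.

The recursions along the columns are smooth because $\mu\ne\ell$. At $\mu=a$, suppose that $\hat Z_{n+1,m}=Z_{n,m}$. The cell defining $\hat Z_{n+1,m\pm1}$ then has three vertices in common with a cell of $Z$, so $\hat Z_{n+1,m\pm1}=Z_{n,m\pm1}$.

Now set $Z'_{n,m}=\hat Z_{n+1,m}$. We have shown that each $Z'_{n,m}$ with $n\ge n_0-1$ is smooth near $(p_0,u_0,a)$, and that at $\mu=a$
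\[
Z'_{n,m}=Z_{n,m}\quad(n\ge n_0),\qquad Z'_{n_0-1,m_0}=Z_{n_0,m_0}+au.
\]
Identify $\cS(R')$ with $\cS(R)\times S^d$ by means of the new edge in the row $m_0$. At $\mu=a$ the map $(p,u)\mapsto Z'|_{R'}$ is then
\[
(p,u)\mapsto\big(Z(p)|_R,\,u\big).
\]
It is a local diffeomorphism and takes $(p_0,u_0)$ to $Y$. By the implicit function theorem, for all $\mu$ near $a$ the equation $Z'|_{R'}=Y$ has a solution $(p(\mu),u(\mu))\to(p_0,u_0)$, at which the map is still a local diffeomorphism.

For $\mu\ne a$ close to $a$, the number $\mu$ differs from $\ell$ and from the earlier amplitudes. So $Z'$ is a shifted $(N+1)$-loop solution. The other three sides are treated in the same way, by the symmetry of cells.
\end{proof}

If $R$ has at least two columns, (\ref{cond}) says only that $Y$ has no fold at $(n_0,m_0)$. Thus it needs separate attention only for the first added column and the first added row.

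\begin{theorem}\label{upper}
Let $d\ge1$, and let $Y$ be a solution on a box of size $M\times K$ on which $q$ is not identically zero. Then $\Nl(Y)$ is finite if and only if $Y$ has no folds, and in that case
\[
\Nl(Y)\le M+K+1.
\]
In a representation by $M+K+1$ loops, $M$ amplitudes can be taken arbitrarily close to $a$ and $K$ arbitrarily close to $\ell$, each on a prescribed side.
\end{theorem}

\begin{proof}
Loop solutions have no folds, by Lemma \ref{dt}. Conversely, let $Y$ have no folds, and choose a point $P$ with $q_P\ne0$. Write $Y^\perp$ for the component of $Y$ orthogonal to $\sigma$.

For $t>0$, apply to the vacuum the step with displacement $W=(t,Y_P^\perp)$ at $P$. Its amplitude is $\mu_1=(t^2+|q_P|^2)^{1/2}$, and we exclude the values $a$ and $\ell$. Choose $x_0$ so that the resulting solution $Z$ has $Z_P=Y_P$. Since $t>0$, varying $x_0$ and the direction of $W$ gives a family that is regular for $Y$ on $\{P\}$.

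Let $\epsilon$ be one of the four unit lattice vectors, and let $c\sigma$ be the corresponding vacuum edge, with $c\in\{\pm a,\pm\ell\}$. By (\ref{cell}),
\[
Z^\perp_{P+\epsilon}=\frac{t^2+|q_P|^2-c^2}{(t-c)^2+|q_P|^2}\,Y_P^\perp.
\]
This is a nonconstant rational function of $t$. So for all but finitely many $t$ we have
\begin{equation}
Z_{P+\epsilon}\ne Y_{P-\epsilon}\quad\text{whenever }P-\epsilon\in R. \label{start}
\end{equation}

Apply Lemma \ref{step} $M$ times to cover the row of $R$ through $P$. Condition (\ref{cond}) holds at the first step by (\ref{start}), and afterwards because $Y$ has no folds. With the amplitudes close enough to $a$, these steps change $Z_{P\pm(0,1)}$ so little that (\ref{start}) persists for $\epsilon=\pm(0,1)$.

Now apply the lemma $K$ times to add the remaining rows, using the point $P$ at the first step. Again (\ref{cond}) holds first by (\ref{start}) and then by the absence of folds. The result is an $(M+K+1)$-loop solution equal to $Y$ on $R$.
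\end{proof}

\subsection{Lower bounds}

From now on the box has corners $(0,0)$ and $(M,K)$. The lower bounds rest on a count of zeros. The leading coefficient $t$ in the next lemma may vanish, which will allow us to pass to limits.

\begin{lemma}\label{rigid}
Let $\tilde Y$ be an $\tilde N$-soliton solution, with Darboux matrices $\tilde T_{n,m}$ and product $\tilde L$ across the box. Let $T=tz^N+T^{(1)}z^{N-1}+\cdots$ be a matrix polynomial with scalar $t$. Suppose that $T^{(1)}-t\tilde Y_{0,0}$ commutes with $\sigma$, and that $T'\Lambda=\tilde LT$ for some polynomial $T'$. If $N+\tilde N\le M+K+1$, then $H=\tilde T_{0,0}^\sharp T$ commutes with $\sigma$.
\end{lemma}

\begin{proof}
By (\ref{T3}) and (\ref{transfer}), $\tilde T^\sharp_{M,K}\tilde L=\Lambda\tilde T^\sharp_{0,0}$. Hence $H'\Lambda=\Lambda H$ with $H'=\tilde T^\sharp_{M,K}T'$. The off-diagonal blocks of this identity are
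\[
\omega\,P_+H'P_-=\omega^\sharp P_+HP_-,\qquad \omega^\sharp P_-H'P_+=\omega\,P_-HP_+.
\]
As $\omega$ and $\omega^\sharp$ are coprime, each block $P_\pm HP_\mp$ is divisible by a polynomial of degree $M+K$.

On the other hand, the two top coefficients of $H$ are $tI$ and $T^{(1)}-t\tilde T_{0,0}^{(1)*}$, and both commute with $\sigma$. So these blocks have degree at most $N+\tilde N-2<M+K$, and they vanish.
\end{proof}

\begin{theorem}\label{lower}
Let $d\ge1$ and $M+K\ge1$.
\begin{enumerate}
\item[(a)] There are solutions with $\Nl=\Ns=M+K+1$. Thus the bound of Theorem \ref{upper} cannot be lowered, even if breathers and other solitons are admitted.
\item[(b)] There is a nonempty open subset of $\cS(R)$ on which $\Nl\ge M+K$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) By symmetry assume $M\ge1$. Let $Y$ equal the vacuum on the sub-box of size $(M-1)\times K$ at the origin, and let the last edge of the bottom row not be parallel to $\sigma$. Then $Y$ has no folds and $q\not\equiv0$, so $\Nl(Y)\le M+K+1$.

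Suppose that $Y$ is the restriction of an $N$-soliton solution with $N\le M+K$. Apply Lemma \ref{rigid} on the sub-box, with the vacuum as $\tilde Y$ and $\tilde N=0$. It shows that $T_{0,0}$ commutes with $\sigma$. The vector $a\sigma$ then satisfies (\ref{ker}), so $\Delta_nY_{0,0}=a\sigma$, and (\ref{T1}) gives $T_{1,0}=T_{0,0}$. Repeating this, every edge of the bottom row equals $a\sigma$, a contradiction.

(b) Let $\tilde Y$ be the breather given by $N=2$, $f=1$, $g=z^2$ in Lemma \ref{scalar}, placed in the plane spanned by $\sigma$ and $\gamma_1$. It has
\[
\tilde T_{0,0}=z^2+\sigma\gamma_1,\qquad \tilde\chi=z^4+1.
\]
We claim that $\Nl\ge M+K$ near $\tilde Y|_R$. Otherwise there are $N\le M+K-1$ and a sequence of $N$-loop solutions converging to $\tilde Y$ on $R$.

Divide their Darboux matrices $T_{0,0}$ by the norms of their coefficient vectors, and pass to a convergent subsequence. The limit $T$ is nonzero. Relations (\ref{T2}) and (\ref{transfer}) pass to the limit and give the hypotheses of Lemma \ref{rigid}. Also $T^\sharp T=\chi_\infty I$, where $\chi_\infty$ is a limit of polynomials with only real zeros. Since $|\chi_\infty(z)|I=T(z)^*T(z)$ for imaginary $z$, we have $\chi_\infty\not\equiv0$. By Hurwitz's theorem, all zeros of $\chi_\infty$ are real.

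By Lemma \ref{rigid}, $H=\tilde T^\sharp_{0,0}T$ commutes with $\sigma$, and
\[
(z^4+1)T=\tilde T_{0,0}H=z^2H+\sigma\gamma_1H.
\]
The first term on the right commutes with $\sigma$ and the second anticommutes with it. So $z^4+1$ divides $z^2H$, and hence $H$. Therefore $T=\tilde T_{0,0}H_1$ with a polynomial $H_1$. At a zero $z_0$ of $z^4+1$ the matrix $\tilde T_{0,0}(z_0)$ is singular, and so is $T(z_0)$. Thus $\chi_\infty(z_0)=0$ with $z_0$ nonreal, a contradiction.
\end{proof}

\subsection{Breathers and typical loop numbers}

We now return to the scalar equation of \cite{SSH}. The congruence (\ref{pade}) is a linear system of Pad\'e type for the $2N-1$ coefficients of $f$ and $g$ that are not fixed in (\ref{fg}).

\begin{lemma}\label{rank}
Let $d=1$ and $2N\ge M+K+1$. Let $Y^\circ\in\cS(R)$ be defined by an admissible coprime pair $(f,g)$ with $\deg g=N$. Then every $Y$ near $Y^\circ$ is defined by an admissible pair near $(f,g)$. Moreover, almost every $Y\in\cS(R)$ is defined by an admissible pair of the same degree.
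\end{lemma}

\begin{proof}
If $M\ge1$, then at $Y^\circ$ the matrix $L(a)$ has rank one, and we fix a row of $L$ that is nonzero at $z=a$. We have $\det L=\omega\omega^\sharp$. So, for any $Y$ at which this row is nonzero at $a$, the other row is a multiple of it modulo $(z-a)^M$. The same applies at $z=\ell$. Thus (\ref{pade}) reduces to $M+K$ linear equations whose coefficients are analytic on $\cS(R)$.

Let $(\delta f,\delta g)$ solve the homogeneous system at $Y^\circ$, with $\deg\delta f\le N-2$ and $\deg\delta g\le N-1$. Both $L(f,g)^T$ and $L(\delta f,\delta g)^T$ are divisible by $\omega$. Taking their determinant shows that $\omega$ divides $f\,\delta g-g\,\delta f$, which has degree at most $2N-2$. Since $f$ and $g$ are coprime, the map $(\delta f,\delta g)\mapsto f\,\delta g-g\,\delta f$ is injective. So the homogeneous solutions form a space of dimension at most $2N-1-(M+K)$, and the system has full rank $M+K$ at $Y^\circ$.

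Choose a maximal minor that is nonzero at $Y^\circ$, and keep the other unknowns at their values for $(f,g)$. Cramer's rule gives a pair whose coefficients are quotients of analytic functions of $Y$, and which equals $(f,g)$ at $Y^\circ$. By Lemma \ref{scalar}(c), it defines $Y$ whenever the minor, the chosen rows and $\chi(a)\chi(\ell)$ are all nonzero. These conditions hold near $Y^\circ$. By analyticity and the connectedness of $\cS(R)$, they also hold almost everywhere.
\end{proof}

\begin{theorem}\label{typical}
Let $d=1$, $M+K\ge1$ and $N_0=\lceil(M+K+1)/2\rceil$. Almost every solution on a box of size $M\times K$ satisfies
\[
\Ns=N_0,\qquad N_0\le\Nl\le M+K.
\]
For every integer $r$ with $N_0\le r\le M+K$, there is a nonempty open set of solutions on which $\Nl=r$.
\end{theorem}

\begin{proof}
\emph{The value of $\Ns$.} The $N$-soliton solutions depend smoothly on $2N+1$ parameters, and $\dim\cS(R)=M+K+2$. So those with $N<N_0$ cover a null set. Lemma \ref{rank}, applied to any admissible coprime pair of degree $N_0$, gives $\Ns\le N_0$ almost everywhere.

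\emph{The bound $\Nl\le M+K$.} By symmetry assume $M\ge1$. We match the first edge of the bottom row with a single loop. Take $f=q_{0,0}$ and $g=z+t$. Then
\[
\chi=z^2-t^2-q_{0,0}^2
\]
has real simple zeros when $q_{0,0}\ne0$. By (\ref{ker}), the first edge corresponds to the line spanned by $(q_{0,0},a+t)^T$. So $(x_{0,0},q_{0,0},t)$ are smooth coordinates on the set of first edges with $q_{0,0}\ne0$ and $\Delta_nY_{0,0}\ne a\sigma$.

For almost every $Y$ the pair is admissible, and we obtain a family $Z$ of one-loop solutions that is regular for $Y$ on this edge. For almost every $Y$ there are also no folds. Moreover, if $K\ge1$, then $Y_{0,1}\ne Z_{0,-1}$ almost everywhere, because $Z$ depends only on the first edge. As in the proof of Theorem \ref{upper}, Lemma \ref{step} now adds $M-1$ columns and then $K$ rows. The total number of loops is $M+K$.

\emph{Every value $r$ occurs.} Choose a sub-box $R_0\subset R$ at the origin, of size $M_0\times K_0$ with $M_0+K_0=r$. By Theorem \ref{lower}(b), there is a nonempty open set $O\subset\cS(R_0)$ on which $\Nl\ge r$. By the previous step applied to $R_0$, some element of $O$ is the restriction of an $r$-loop solution. Its polynomial $\chi$ has real simple zeros.

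After a small perturbation we may assume that its pair $(f,g)$ is coprime. The zeros stay real and simple, and the restriction to $R_0$ stays in $O$. Let $Y^\circ$ be the restriction of this solution to $R$.

Since $2r\ge M+K+1$, Lemma \ref{rank} shows that each $Y$ near $Y^\circ$ is defined by a nearby pair. The zeros of its $\chi$ are again real and simple, so $\Nl(Y)\le r$ by Lemma \ref{scalar}(b). Also $Y|_{R_0}\in O$, so $\Nl(Y)\ge r$. Hence $\Nl=r$ near $Y^\circ$.
\end{proof}

For example, on a box of $10\times9$ cells almost every solution is a $10$-soliton solution and is not of lower order. Its loop number can be any integer from $10$ to $19$, each on an open set, and exceptional solutions need $20$ loops.

\section{Concluding remarks}

The multi-loop solutions of the fully discrete SP equation have been shown to reproduce, on any finite box, every solution with nonzero field and no folds. In particular, every breather interaction agrees exactly on such a box with an interaction of loops and antiloops. The optimal bound on their number is $M+K+1$, for any number of components. For the scalar equation, all loop numbers that occur on open sets have been determined. On one of these sets, excluding breathers raises the order from $\lceil(M+K+1)/2\rceil$ to $M+K$.

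The results concern a fixed lattice. All but one of the amplitudes produced by Theorem \ref{upper} are close to $a$ or to $4/b$, so we make no claim about the continuum limit. For $d\ge2$, Theorems \ref{upper} and \ref{lower} give the largest loop number up to the straight solutions $q\equiv0$, but the full list of values taken on open sets remains to be found. We have worked with the vector form of the Lax pair of \cite{SSH}, and have not examined whether it is equivalent to a reduction of the scheme in \cite{HTMOF}.

\end{document}
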